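\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FC}{\mathcal{FC}_0}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A Feldman--H\'ajek theorem for Kolmogorov equations]
{A Feldman--H\'ajek theorem for Kolmogorov equations with measurable diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary Kolmogorov equation for an infinite-dimensional
Ornstein--Uhlenbeck operator perturbed in both the drift and the diffusion matrix.
Suppose that the diffusion matrix is Borel measurable, uniformly elliptic, and at a bounded
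Hilbert--Schmidt distance from the identity, and that the perturbation of the drift is bounded.
We prove that a probability solution exists, that every probability solution is equivalent to
the Gaussian measure, and that its density is integrable to a power greater than one and to a
negative power. No smallness or regularity is assumed, and the Hilbert--Schmidt condition
cannot be relaxed. If the diffusion matrix is continuous, the solution is unique.
For unbounded coefficients we obtain absolute continuity and a sharp entropy bound in terms of the
Carleman--Fredholm determinant. The bounds on the density are dimension-free.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about stationary distributions of infinite-dimensional diffusions is to compare
them with the Gaussian measure of the underlying linear equation. Let $b_i\ge 1$, let $\gamma$ be
the product on $\R^\infty$ of the centered Gaussian measures with variances $1/b_i$, and let
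$H=l^2$ with norm $|\cdot|$. Consider the Fokker--Planck--Kolmogorov equation
\begin{equation}\label{fpk}
L_{A,v}^*\mu=0,\qquad
L_{A,v}\varphi=\sum_{i,j}a^{ij}(x)\partial_i\partial_j\varphi
+\sum_i\bigl(v_i(x)-b_ix_i\bigr)\partial_i\varphi ,
\end{equation}
where $A(x)=(a^{ij}(x))$ is a nonnegative symmetric operator on $H$ and $v(x)\in H$.
The measure $\gamma$ solves the equation for the Ornstein--Uhlenbeck operator $L=L_{I,0}$.
The case $b_i=1$ is that of the Wiener space with Cameron--Martin space $H$,
and $b_i=\pi^2i^2$ corresponds to the stochastic heat equation.

For $b_i=1$ and $A=I$ the problem is well understood.
Shigekawa \cite{Shig87} showed that for bounded Borel $v$ there is exactly one probability
solution of the form $f\cdot\gamma$, and Hino \cite{Hino} extended this to exponentially square
integrable fields. Bogachev and R\"ockner \cite{BR95} proved that every solution with
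$|v|\in L^2(\mu)$ has such a form. Their estimate, combined with the logarithmic Sobolev inequality, gives
\begin{equation}\label{old}
\int f\log f\, d\gamma\le \frac12\int |v|^2\, d\mu .
\end{equation}
Absolute continuity persists for $|v|\in L^1(\mu)$, see \cite{BSS}.
The starting point of the present work is the paper of Bogachev, Kosov and Shaposhnikov \cite{BKS},
which gives dimension-free bounds on the higher integrability of $f$ and $\nabla f$.
It mentions non-constant diffusion matrices as a possible extension, but does not treat them.

For $A\ne I$ the available information is as follows.

$\bullet$ If $A$ is constant, diagonal and positive and $v=0$, there is a Gaussian solution.
By the Feldman--H\'ajek theorem (see \cite{B98}) it is equivalent to $\gamma$ if $A-I$ is a
Hilbert--Schmidt operator, and singular otherwise.

$\bullet$ For non-constant $A$, absolute continuity in infinite dimensions was proved by Bogachev,
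Krylov and R\"ockner \cite{BKR96} under assumptions involving derivatives of $A$.
Smoothness on the ambient space is by itself not sufficient, as shown by Tolmachev \cite{Tol}.
Uniqueness for related martingale problems is known under H\"older conditions, see \cite{Zam}, \cite{ABGP}.

$\bullet$ On $\R^d$, for measurable uniformly elliptic $A$, the Aleksandrov maximum principle gives a
density of class $L^{d/(d-1)}_{loc}$ (see \cite[Chapter~1]{BKRS}). For operators without drift such
densities are $A_\infty$-weights, by the work of Bauman \cite{Bau} and Fabes and Stroock \cite{FS}.
The exponents and constants in these results depend on $d$.

We show that the Feldman--H\'ajek condition remains sufficient for arbitrary measurable coefficients.
Set
$$
\Phi(A)=-\log{\det}_2A=\sum_i(\alpha_i-1-\log\alpha_i)\in[0,+\infty],
$$
where $\alpha_i$ are the eigenvalues of $A$. Our three results are these:

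(i) every probability solution $\mu$ of \eqref{fpk} with $\Phi(A)+|v|^2\in L^1(\mu)$ has a density $f$
with respect to $\gamma$, and
$$
\int f\log f\, d\gamma\le \int\Bigl[\Phi(A)+\frac12|v|^2\Bigr]\, d\mu ;
$$
this bound contains \eqref{old} and is sharp (Theorems \ref{t-ent} and \ref{t-main});

(ii) if $A\ge\lambda I$ with $\lambda>0$ and $\|A-I\|_{HS}$ and $|v|$ are bounded, by constants of any size,
then a probability solution exists, every probability solution is equivalent to $\gamma$, and
$f^{1+\sigma}$ and $f^{-\varepsilon}$ are $\gamma$-integrable for explicit $\sigma,\varepsilon>0$
(Theorems \ref{t-up}, \ref{t-low} and \ref{t-main});

(iii) if, in addition, $A$ is continuous, with no condition on its modulus of continuity, then the
probability solution is unique (Theorem \ref{t-uniq}).

Thus Shigekawa's existence and uniqueness theorem, as well as higher integrability of the density,
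extends to second order perturbations. To our knowledge, even absolute continuity was not known
for measurable $A$ of this class.

The semigroup argument of \cite{BKS} uses that the gradient of the Ornstein--Uhlenbeck semigroup is of
the integrable order $t^{-1/2}$. The Hessian is of order $t^{-1}$, so we argue differently,
by means of a pointwise inequality between $L_{A,v}\varphi$ and the Gaussian Jacobian of the map
$x+\nabla\varphi(x)$. Several ingredients have a history.
The use of solutions to the Monge--Amp\`ere equation as test functions goes back to Aleksandrov and Krylov.
The Gaussian Jacobian appears in Cordero-Erausquin's proof of the logarithmic Sobolev inequality \cite{CE}
and in the work of Feyel and \"Ust\"unel \cite{FU}. Contact sets of paraboloids were used by Cabr\'e \cite{Cab}
and Savin \cite{Sav}, and for weighted measures by Wang and Zhang \cite{WZ}.
Proofs of the weak Harnack inequality without coverings, with constants depending on the dimension,
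were found by Mooney \cite{Mo} and Sen \cite{Sen}. The proof of (iii) uses freezing of coefficients in $L^q$,
as in \cite{SV}. The exponents in (ii) become dimension-free through two further devices:
an iteration of the transport argument in Theorem~\ref{t-up}, and an averaging over the openings of
paraboloids in Proposition~\ref{p-low}.

\section{Integrability of densities}

In this section and the next one we work on $\R^d$. Here $B={\rm diag}(b_1,\ldots,b_d)\ge I$,
the measure $\gamma$ is centered Gaussian with covariance $B^{-1}$, and
$$
L_{A,v}\varphi=\tr(AD^2\varphi)+\langle v-Bx,\nabla\varphi\rangle,\qquad L=L_{I,0}.
$$
The coefficients are Borel, and $A(x)$ is symmetric and nonnegative. A probability solution of \eqref{fpk}
is a Borel probability measure $\mu$ such that $a^{ij},v_i\in L^1(\mu)$ and
$\int L_{A,v}\varphi\,d\mu=0$ for all $\varphi\in C_0^\infty(\R^d)$.

For $\lambda\in(0,1]$ and $M\ge1$ we write $(A,v)\in\mathcal C(\lambda,M)$ if
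$$
A(x)\ge\lambda I,\qquad \|A(x)-I\|_{HS}^2+|v(x)|^2\le M^2\qquad\hbox{for all } x .
$$
With this class we associate the numbers
\begin{equation}\label{const}
\kappa=\frac{M^2}{\lambda}\ge1,\qquad \sigma=\frac1{7\kappa},\qquad \varepsilon=\frac{e^{-8\kappa}}{16}.
\end{equation}
The function $\Phi(A)=\tr A-d-\log\det A$ is convex and nonnegative.
Since $t-1-\log t=\int_1^t(s-1)s^{-1}ds$, we have
\begin{equation}\label{phi}
\Phi(A)\le \frac{\|A-I\|_{HS}^2}{2\lambda}\qquad\hbox{if } A\ge\lambda I,\ 0<\lambda\le1 .
\end{equation}
We fix a smooth nonincreasing function $\zeta$ on $\R$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$.

For $\varphi\in C^2(\R^d)$, at the points where $I+D^2\varphi\ge0$ we set
\begin{align*}
J_\varphi&=\det(I+D^2\varphi)
\exp\Bigl(-\langle Bx,\nabla\varphi\rangle-\frac12\langle B\nabla\varphi,\nabla\varphi\rangle\Bigr),\\
r_\varphi&=\bigl(2\Phi(I+D^2\varphi)+|\nabla\varphi|^2\bigr)^{1/2}\in[0,+\infty].
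\end{align*}
Thus $J_\varphi$ is the Jacobian of $x+\nabla\varphi(x)$ with respect to $\gamma$,
and $J_\varphi=0$ exactly when $r_\varphi=+\infty$.

\begin{lemma}\label{l-jac}
At every point where $I+D^2\varphi>0$ one has
\begin{align}
\log J_\varphi&\le L\varphi-\tfrac12r_\varphi^2,\label{j1}\\
\log J_\varphi&\le L_{A,v}\varphi+\Phi(A)+\tfrac12|v|^2.\label{j2}
\end{align}
If $(A,v)\in\mathcal C(\lambda,M)$, then also
\begin{equation}\label{j3}
\log J_\varphi\le L_{A,v}\varphi+Mr_\varphi-\tfrac{\lambda}{2}r_\varphi^2 .
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{j1} follows from the definitions and $B\ge I$. For positive definite matrices $U$ and $V$,
$$
\tr\bigl((U-I)(V-I)\bigr)+\Phi(U)+\Phi(V)=\Phi(U^{1/2}VU^{1/2})\ge0 .
$$
Let $K=A-I$. We apply this to $V=I+D^2\varphi$ and $U=I+K/\tau$, where $\tau>0$ is such that $U>0$, and obtain
\begin{equation}\label{young}
L\varphi-L_{A,v}\varphi=-\tr(KD^2\varphi)-\langle v,\nabla\varphi\rangle
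\le\frac\tau2r_\varphi^2+\tau\Phi(I+K/\tau)+\frac{|v|^2}{2\tau}.
\end{equation}
The choice $\tau=1$ gives \eqref{j2} if $A>0$. For degenerate $A$ that inequality is trivial.

Now let $(A,v)\in\mathcal C(\lambda,M)$ and $\tau=1-\lambda+\rho$ with $\rho>0$.
Then $\rho\le\tau$ and $I+K/\tau\ge(\rho/\tau)I$, so $\tau\Phi(I+K/\tau)\le\|K\|_{HS}^2/(2\rho)$ by \eqref{phi}.
Hence the right-hand side of \eqref{young} does not exceed
$$
\frac{1-\lambda}{2}r_\varphi^2+\frac\rho2r_\varphi^2+\frac{M^2}{2\rho}.
$$
Taking the infimum over $\rho$ and using \eqref{j1}, we get \eqref{j3}.
\end{proof}

The next two lemmas supply test functions. The constants $C$ in them depend on $d$, $B$ and the functions
involved, but they do not enter the final estimates.

\begin{lemma}\label{l-ma}
Let $h\in C_b^\infty(\R^d)$ and $Z=\int e^h\,d\gamma$. There is $\varphi\in C^\infty(\R^d)$ such that
$$
I+D^2\varphi>0,\qquad \log J_\varphi=h-\log Z,\qquad |\nabla\varphi(x)|\le C(1+|x|).
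$$
\end{lemma}
\begin{proof}
By Brenier's theorem \cite{Bre}, the measure $Z^{-1}e^h\cdot\gamma$ is taken to $\gamma$ by the gradient
$\Psi$ of a convex function. Both measures have smooth positive densities on all of $\R^d$, so $\Psi$ is a
smooth diffeomorphism. This is Caffarelli's regularity theorem \cite{Caf} in its version for the whole space,
see \cite{CF}. Write $\Psi(x)=x+\nabla\varphi(x)$. The change of variables formula gives $J_\varphi=e^h/Z$,
and hence $I+D^2\varphi>0$.

Since $h$ is bounded, $\exp(|\Psi|^2/4)\in L^1(\gamma)$. Therefore the Lebesgue average of this function over
the unit ball centered at $x$ is at most $Ce^{C|x|^2}$. By Jensen's inequality the average of $|\Psi|$ over
the same ball is at most $C(1+|x|)$. Monotonicity of $\Psi$ gives
$\langle\Psi(x),z\rangle^+\le|\Psi(x+z)|$ for $|z|\le1$. Integrating in $z$, we obtain $|\Psi(x)|\le C(1+|x|)$.
\end{proof}

\begin{lemma}\label{l-test}
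Let $\mu$ be a probability solution of \eqref{fpk} with $|v|\in L^2(\mu)$. Suppose that
$\varphi\in C^\infty(\R^d)$, $|\nabla\varphi(x)|\le C(1+|x|)$, and $L_{A,v}\varphi\ge G$ $\mu$-a.e.,
where $G^-\in L^1(\mu)$. Then $\int G\,d\mu\le0$.
\end{lemma}
\begin{proof}
The function $\psi_R(x)=-\int_{|x|^2/2}^\infty\zeta(s/R)\,ds$ belongs to $C_0^\infty(\R^d)$. Since $\zeta'\le0$,
$$
L_{A,v}\psi_R\le\zeta\Bigl(\frac{|x|^2}{2R}\Bigr)\Bigl(\tr A+\frac12|v|^2-\frac12|x|^2\Bigr).
$$
Integrating and letting $R\to\infty$, we see that $|x|\in L^2(\mu)$.
Next, for $\chi_R(x)=\zeta(|x|/R)$ with $R\ge1$ the growth condition gives
$$
|L_{A,v}(\chi_R\varphi)-\chi_RL_{A,v}\varphi|\le C\bigl(\tr A+|v|^2+|x|^2\bigr)\mathbf 1_{\{|x|\ge R\}}.
$$
Thus $\limsup_{R\to\infty}\int\chi_RG\,d\mu\le0$, and Fatou's lemma completes the proof.
\end{proof}

\subsection{Unbounded perturbations}

We begin with the entropy bound, which needs neither boundedness nor uniform ellipticity.

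\begin{theorem}\label{t-ent}
Let $\mu$ be a probability solution of \eqref{fpk} on $\R^d$ with $\Phi(A)+|v|^2\in L^1(\mu)$.
Then $\mu=f\cdot\gamma$ and
\begin{equation}\label{ent}
\int f\log f\, d\gamma\le \int\Bigl[\Phi(A)+\frac12|v|^2\Bigr]\, d\mu .
\end{equation}
\end{theorem}
\begin{proof}
Given $h\in C_b^\infty(\R^d)$, take $\varphi$ from Lemma \ref{l-ma}. By \eqref{j2} and Lemma \ref{l-test},
\begin{equation}\label{dv}
\int h\,d\mu-\log\int e^h\,d\gamma\le\int\Bigl[\Phi(A)+\frac12|v|^2\Bigr]\, d\mu .
\end{equation}
By uniformly bounded approximation in $L^1(\mu+\gamma)$ this extends to all bounded Borel $h$.
The supremum of the left-hand side over such $h$ is $+\infty$ unless $\mu=f\cdot\gamma$,
in which case it equals $\int f\log f\,d\gamma$.
\end{proof}

\begin{example}
Let $B=I$. Every Gaussian measure with mean $m$ and covariance $\Sigma>0$ gives equality in \eqref{ent}.
Indeed, it solves the equation with $A=\Sigma^{1/2}$ and $v(x)=x-\Sigma^{-1/2}(x-m)$, and both sides equal
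$\frac12(\Phi(\Sigma)+|m|^2)$.
\end{example}

\begin{remark}
If $B=I$ and $v=0$, the equation holds whenever $A$ is a symmetric nonnegative Stein kernel of $\mu$.
So \eqref{ent} bounds the entropy through the Stein kernel alone. The HSI inequality of Ledoux, Nourdin and
Peccati \cite{LNP} does not require positivity of the kernel, but involves the Fisher information,
which can be infinite in our situation.
\end{remark}

\subsection{Bounded perturbations}

For coefficients of class $\mathcal C(\lambda,M)$, Theorem \ref{t-ent} and \eqref{phi} give
\begin{equation}\label{entb}
\int f\log f\,d\gamma\le\kappa/2 .
\end{equation}
To gain a power of $f$, we note that the error term in \eqref{j3} is bounded above, and that its positive part
is small in $L^2(\gamma)$ when $h$ is. So it can serve as a new function $h$.

\begin{theorem}\label{t-up}
Let $(A,v)\in\mathcal C(\lambda,M)$ and let $\mu=f\cdot\gamma$ be a probability solution of \eqref{fpk} on $\R^d$.
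Then for all Borel sets $E$
\begin{equation}\label{up}
\mu(E)\le4e^\kappa\gamma(E)^{\sigma}.
\end{equation}
Consequently, $\|f\|_{L^{1+\sigma}(\gamma)}\le C(\kappa)$, where $C(\kappa)$ depends only on $\kappa$.
\end{theorem}
\begin{proof}
Let $\|\cdot\|_2$ be the norm in $L^2(\gamma)$, let $\Lambda=4e^\kappa$, and set
$$
\omega(\delta)=\sup\Bigl\{\int h\,d\mu\colon\ h \hbox{ is Borel},\ 0\le h\le\kappa,\ \|h\|_2<\delta\Bigr\}.
$$
Approximation in $L^2(\mu+\gamma)$ shows that the supremum can be taken over $h\in C_b^\infty(\R^d)$.
For such $h$ take $\varphi$ and $Z$ from Lemma \ref{l-ma} and put
$$
h_1=(2Mr_\varphi-\lambda r_\varphi^2)^+ .
$$
Then $0\le h_1\le\kappa$. By \eqref{j3} and Lemma \ref{l-test},
$$
\int h\,d\mu\le\log Z+\frac12\int h_1\,d\mu\le e^\kappa\|h\|_2+\frac12\int h_1\,d\mu .
$$
The same lemma applies to the solution $\gamma$ of $L^*\gamma=0$. Together with \eqref{j1} it gives
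$$
\|r_\varphi\|_2^2\le2\Bigl(\log Z-\int h\,d\gamma\Bigr)\le2\int(e^h-1-h)\,d\gamma\le e^\kappa\|h\|_2^2 .
$$
Since $M^2\le\kappa\le e^\kappa$, we have $\|h_1\|_2\le2M\|r_\varphi\|_2\le\Lambda\|h\|_2$. Therefore,
$$
\omega(\delta)\le e^\kappa\delta+\frac12\,\omega(\Lambda\delta).
$$
For $\delta\le1$ choose $n\ge0$ with $\Lambda^{-n-1}<\delta\le\Lambda^{-n}$ and iterate $n$ times.
As $\omega\le\kappa$ and $\Lambda/2\ge2$, we obtain
$$
\omega(\delta)\le e^\kappa\delta(\Lambda/2)^n+2^{-n}\kappa\le2^{-n-1}\Lambda
\le\Lambda\delta^{\log2/\log\Lambda}.
$$
If $\gamma(E)<1$, take $h=\mathbf 1_E$ and let $\delta\downarrow\gamma(E)^{1/2}$. This gives \eqref{up},
because $2\log\Lambda/\log2\le7\kappa$. The case $\gamma(E)=1$ is trivial.
Finally, the choice $E=\{f>t\}$ yields $\gamma(f>t)\le(\Lambda/t)^{1/(1-\sigma)}$, and $1/(1-\sigma)>1+\sigma$.
\end{proof}

\begin{example}
Let $d=1$, $B=1$, $v=0$, and $A\equiv a$. Then $f$ is proportional to $\exp((1-1/a)x^2/2)$.
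For $a>1$ we have $f\in L^p(\gamma)$ only if $p<a/(a-1)$, and for $a<1$ we have $f^{-p}\in L^1(\gamma)$
only if $p<a/(1-a)$. So the exponents must depend on $\lambda$ and $M$; we do not claim that the values
\eqref{const} are optimal. For variable $A$ the Lebesgue density of the solution is proportional to
$A(x)^{-1}\exp\bigl(-\int_0^xsA(s)^{-1}ds\bigr)$. Hence the Sobolev regularity of $f$, known for $A=I$,
fails for measurable $A$.
\end{example}

\section{Positivity of densities}

The lower bound on $f$ is dual to an estimate for nonnegative supersolutions.
For a bounded continuous function $u$ and $a>0$ we set
$$
Q_au(y)=\min_x\Bigl[u(x)+\frac a2|x-y|^2\Bigr].
$$

\begin{proposition}\label{p-low}
Let $(A,v)\in\mathcal C(\lambda,M)$. Suppose that $u\in C^2(\R^d)$ is bounded and nonnegative and that
$$
g:=\frac\lambda4u-L_{A,v}u\ge0 .
$$
Then, with $\varepsilon$ from \eqref{const},
$$
\int g^\varepsilon\,d\gamma\le4+2\int Q_1u\,d\gamma .
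$$
\end{proposition}
\begin{proof}
\emph{Step 1: contact sets.} For $a\ge1$ let
$$
E_a=\Bigl\{x\colon\ u(z)\ge u(x)+\langle\nabla u(x),z-x\rangle-\frac a2|z-x|^2\ \hbox{ for all } z\Bigr\}.
$$
These closed sets increase with $a$. On $E_a$ we have $I+D^2u/a\ge0$, so $J_a:=J_{u/a}$ and $r_a:=r_{u/a}$ are
defined there. A point $x$ attains the minimum in $Q_au(y)$ precisely when $x\in E_a$ and $y=x+\nabla u(x)/a$.
In this case $|x-y|^2\le2a^{-1}\sup u$, so $\nabla u$ is bounded on $E_a$.

The function $Q_au(y)-a|y|^2/2$ is concave, hence differentiable almost everywhere. At a point of
differentiability the minimizer is unique, since it equals $x_a(y)=y-\nabla Q_au(y)/a$.
The area formula for the $C^1$-map $x+\nabla u(x)/a$ therefore gives
\begin{equation}\label{area}
\int_{E_a}\psi J_a\,d\gamma=\int\psi(x_a(y))\,\gamma(dy)
\end{equation}
for every Borel function $\psi$ bounded on $E_a$.

Set $F(a)=\int Q_au\,d\gamma$. This function is nonnegative and concave on $(0,+\infty)$. We have
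$u(x_a(y))\le Q_au(y)$ and, for all $a'>0$,
$$
Q_{a'}u(y)\le Q_au(y)+\frac{a'-a}2|x_a(y)-y|^2 .
$$
Hence, at every $a\ge1$ where $F$ is differentiable, \eqref{area} implies
\begin{equation}\label{mom}
\int_{E_a}J_a\,d\gamma=1,\quad \int_{E_a}uJ_a\,d\gamma\le F(a),\quad
\int_{E_a}\frac{|\nabla u|^2}{a^2}J_a\,d\gamma=2F'(a).
\end{equation}

\emph{Step 2: an integral inequality.} Define
$$
G_a=\exp\Bigl(Mr_a-\frac\lambda4r_a^2-\frac ga\Bigr)\quad\hbox{on } E_a\cap\{r_a<\infty\},
$$
and $G_a=0$ elsewhere. Note that $0\le G_a\le e^{\kappa-g/a}$. Let
$$
U_a=\frac\lambda4\Bigl(\frac ua-\frac{|\nabla u|^2}{a^2}\Bigr).
$$
Inequality \eqref{j3} for $\varphi=u/a$ and the bound $r_a\ge|\nabla u|/a$ show that
$$
G_a\ge J_ae^{-U_a}\ge J_a(1-U_a)\quad\hbox{on } E_a .
$$
(Where $r_a=\infty$, all three expressions vanish.) By \eqref{mom},
$$
\int(1-G_a)\,d\gamma\le\frac\lambda2\Bigl(\frac{F(a)}{2a}-F'(a)\Bigr)
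$$
for almost all $a\ge1$. Since $\varepsilon\le1/2$, the right-hand side multiplied by $a^{\varepsilon-1}$ is at most
$-\frac\lambda2\bigl(a^{\varepsilon-1}F(a)\bigr)'$. Thus, for every $s>1$,
\begin{equation}\label{aver}
\int\!\!\int_1^sa^{\varepsilon-1}\bigl(1-G_a(x)\bigr)\,da\,\gamma(dx)\le\frac\lambda2F(1).
\end{equation}

\emph{Step 3: a pointwise bound for the inner integral.} Fix $x$. Call a number $a\ge1$ good if
$$
x\in E_a,\qquad r_a(x)\le8M/\lambda,\qquad g(x)\le(\kappa+1)a .
$$
If any of these conditions fails, then $G_a(x)\le e^{-1}<1/2$.
If $a$ is good, the function $\theta\mapsto r_{\theta u}(x)^2$ is convex on $[0,1/a]$ and vanishes at zero.
Hence $r_{a'}(x)^2\le(a/a')r_a(x)^2$ for $a'>a$. In particular, all $a'>a$ are good.

Let $N(x)\in[1,+\infty]$ be the infimum of the good numbers. For $a>N=N(x)$ we have
$Mr_a(x)\le8\kappa(N/a)^{1/2}$. By convexity of the exponential,
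$$
G_a(x)-1\le e^{8\kappa}(N/a)^{1/2}.
$$
Set $N_s=\min(N,s)$. Splitting the integral at $N_s$ and using $\varepsilon\le1/4$, we obtain
$$
\int_1^sa^{\varepsilon-1}\bigl(1-G_a(x)\bigr)\,da
\ge\frac{N_s^\varepsilon-1}{2\varepsilon}-4e^{8\kappa}N_s^\varepsilon
=\frac{N_s^\varepsilon-2}{4\varepsilon}.
$$
Substituting this into \eqref{aver} and letting $s\to\infty$ gives $\int N^\varepsilon\,d\gamma\le2+F(1)$.
It remains to note that $g\le(\kappa+1)N$ and $(\kappa+1)^\varepsilon\le2$.
\end{proof}

We also need an energy estimate of Caccioppoli type. Write
$\Gamma(\varphi,\psi)=\langle A\nabla\varphi,\nabla\psi\rangle$ and $\Gamma(\varphi)=\Gamma(\varphi,\varphi)$.

\begin{lemma}\label{l-cac}
Let $\mu$ be a probability solution of \eqref{fpk}, let $w$ be smooth with $|w|\le1$, and let
$\chi\in C_0^\infty(\R^d)$. Set
$$
\mathcal E(\chi)=\int\bigl[16\,\Gamma(\chi)+|L_{A,v}(\chi^2)|\bigr]\,d\mu .
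$$
Then
\begin{align}
\int\chi^2\Gamma(w)\,d\mu&\le2\int\chi^2|L_{A,v}w|\,d\mu+\mathcal E(\chi),\label{c1}\\
\Bigl|\int\chi^2L_{A,v}w\,d\mu\Bigr|&\le\mathcal E(\chi)
+\Bigl(\mathcal E(\chi)\int\chi^2\Gamma(w)\,d\mu\Bigr)^{1/2}.\label{c2}
\end{align}
\end{lemma}
\begin{proof}
The functions
\begin{align*}
L_{A,v}(\chi^2w^2)&=2\chi^2\Gamma(w)+2\chi^2wL_{A,v}w+8\chi w\Gamma(\chi,w)+w^2L_{A,v}(\chi^2),\\
L_{A,v}(\chi^2w)&=\chi^2L_{A,v}w+4\chi\Gamma(\chi,w)+wL_{A,v}(\chi^2)
\end{align*}
have zero integrals against $\mu$. In the first one we use
$8|\chi\Gamma(\chi,w)|\le\chi^2\Gamma(w)+16\Gamma(\chi)$, and in the second one the Cauchy inequality.
\end{proof}

Recall the following standard fact. If the coefficients are smooth, $A>0$, $\alpha>0$, and $g\in C_b^\infty(\R^d)$,
then there is a smooth function $u$ with
\begin{equation}\label{res}
\alpha u-L_{A,v}u=g,\qquad |u|\le\alpha^{-1}\sup|g|,
\end{equation}
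and $u\ge0$ if $g\ge0$. It is obtained as a limit of solutions to the Dirichlet problems on balls with zero
boundary values, by the maximum principle and interior Schauder estimates.

\begin{theorem}\label{t-low}
Let $(A,v)\in\mathcal C(\lambda,M)$ and let $\mu=f\cdot\gamma$ be a probability solution of \eqref{fpk} on $\R^d$.
Then for all bounded Borel functions $g\ge0$
\begin{equation}\label{low}
\int g^\varepsilon\,d\gamma\le13\kappa\Bigl(\int g\,d\mu\Bigr)^{\varepsilon}.
\end{equation}
Consequently, $\int f^{-\varepsilon}\,d\gamma\le13\kappa$.
\end{theorem}
\begin{proof}
By approximation in $L^1(\mu+\gamma)$ it suffices to prove \eqref{low} for $g\in C_b^\infty(\R^d)$.

Suppose first that $A$ and $v$ are smooth. By homogeneity it is enough to show that
$\int g^\varepsilon d\gamma\le13\kappa$ whenever $\int g\,d\mu\le1$.
Let $u\ge0$ satisfy \eqref{res} with $\alpha=\lambda/4$. For $\chi_R(x)=\zeta(|x|/R)$, $R\ge1$, the integrand in
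$\mathcal E(\chi_R)$ is bounded uniformly in $R$ and vanishes for $|x|<R$. So $\mathcal E(\chi_R)\to0$.
Since $u$ and $L_{A,v}u$ are bounded, \eqref{c1} gives $\Gamma(u)\in L^1(\mu)$, and then \eqref{c2} gives
$\int L_{A,v}u\,d\mu=0$. Hence $\int u\,d\mu\le4/\lambda$.

As $B\ge I$, Talagrand's inequality \cite{Tal} bounds the quadratic Kantorovich distance:
$W_2(\mu,\gamma)^2\le2\int f\log f\,d\gamma$. We integrate the inequality $Q_1u(y)\le u(x)+|x-y|^2/2$ against an
optimal coupling and use \eqref{entb} to get
$$
\int Q_1u\,d\gamma\le\frac4\lambda+\frac\kappa2 .
$$
Proposition \ref{p-low} now yields $\int g^\varepsilon d\gamma\le4+8/\lambda+\kappa\le13\kappa$.

In the general case let $X$ and $\xi$ be independent random vectors with laws $\mu$ and $\gamma$, and let $\mu_t$
be the law of
$$
Y=e^{-tB}X+(I-e^{-2tB})^{1/2}\xi,\qquad t>0 .
$$
The Ornstein--Uhlenbeck semigroup
$T_t\varphi(x)=\mathbb E\,\varphi\bigl(e^{-tB}x+(I-e^{-2tB})^{1/2}\xi\bigr)$ satisfies
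$$
LT_t\varphi=T_tL\varphi,\quad \nabla T_t\varphi=e^{-tB}T_t\nabla\varphi,\quad
D^2T_t\varphi=e^{-tB}(T_tD^2\varphi)e^{-tB}.
$$
For $\varphi\in C_0^\infty(\R^d)$, Lemma \ref{l-test} applied to $\pm T_t\varphi$ gives $\int L_{A,v}T_t\varphi\,d\mu=0$.
This means that $\mu_t$ solves the equation with the coefficients
\begin{align*}
A_t(y)&=I+e^{-tB}\,\mathbb E\bigl[A(X)-I\,|\,Y=y\bigr]\,e^{-tB},\\
v_t(y)&=e^{-tB}\,\mathbb E\bigl[v(X)\,|\,Y=y\bigr].
\end{align*}
The conditional expectations are ratios of Gaussian convolutions, hence smooth.
Moreover, $(A_t,v_t)\in\mathcal C(\lambda,M)$, since the defining conditions are convex and $e^{-tB}$ is a contraction.
Thus \eqref{low} holds for $\mu_t$, and we let $t\to0$.

For the last assertion take $g=\min(f^{-1/(1-\varepsilon)},k)$. Then $fg\le g^\varepsilon$, so \eqref{low} gives
$\bigl(\int g^\varepsilon d\gamma\bigr)^{1-\varepsilon}\le13\kappa$. It remains to let $k\to\infty$ and apply
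Jensen's inequality.
\end{proof}

\section{The infinite-dimensional case}

We return to equation \eqref{fpk} on $\R^\infty$. The functions $a^{ij}$ and $v_i$ are Borel, $A(x)\ge0$,
the operator $K(x)=A(x)-I$ is Hilbert--Schmidt on $H=l^2$, and $v(x)\in H$.
The class $\mathcal C(\lambda,M)$ is defined as before. Let $P_n$ be the projection onto the first $n$ coordinates, and
let $\FC$ be the union of the classes $C_0^\infty(\R^n)$, regarded as functions on $\R^\infty$.
A Borel probability measure $\mu$ is a solution if $a^{ij},v_i\in L^1(\mu)$ and
$\int L_{A,v}\varphi\,d\mu=0$ for all $\varphi\in\FC$.

\subsection{Existence and equivalence}

The estimates above do not involve $d$, which leads to our main theorem.

\begin{theorem}\label{t-main}
{\rm(i)} Every probability solution $\mu$ with $\Phi(A)+|v|^2\in L^1(\mu)$ has the form $f\cdot\gamma$ and
satisfies \eqref{ent}.

{\rm(ii)} If $(A,v)\in\mathcal C(\lambda,M)$, then a probability solution exists. Every probability solution is
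equivalent to $\gamma$, and its density satisfies
$$
\|f\|_{L^{1+\sigma}(\gamma)}\le C(\kappa),\qquad \int f^{-\varepsilon}\,d\gamma\le13\kappa,
$$
with $\kappa,\sigma,\varepsilon$ from \eqref{const}.
\end{theorem}
\begin{proof}
The projection of a solution $\mu$ to $\R^n$ solves the finite-dimensional equation whose coefficients are the
conditional expectations of $A^{(n)}=(a^{ij})_{i,j\le n}$ and $P_nv$ with respect to $\mu$, given $x_1,\ldots,x_n$.
This operation preserves the class $\mathcal C(\lambda,M)$.

It also does not increase the right-hand side of \eqref{ent}. To see this, let $\phi(t)=t-1-\log t\ge0$ and let
$e_1,\ldots,e_n$ be an orthonormal eigenbasis of $A^{(n)}(x)$. Where $\Phi(A)<\infty$, convexity of $\phi$ gives
$$
\Phi(A^{(n)})=\sum_{i\le n}\phi\bigl(\langle Ae_i,e_i\rangle\bigr)
\le\sum_{i\le n}\langle\phi(A)e_i,e_i\rangle\le\Phi(A),
$$
and Jensen's inequality for conditional expectations applies.

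Hence \eqref{dv} holds for all bounded Borel cylindrical functions. In case (ii) the same is true for
\eqref{low}, and \eqref{up} holds for cylindrical sets. By approximation in $L^1(\mu+\gamma)$ these
inequalities extend to all bounded Borel functions and all Borel sets, respectively.
Absolute continuity and the bounds on $f$ follow from them exactly as on $\R^d$.
In particular, in case (ii) we have $f>0$ $\gamma$-a.e.

To prove existence, take the conditional expectations of $P_nKP_n$ and $P_nv$ with respect to $\gamma$, given
$x_1,\ldots,x_n$, and mollify them on $\R^n$ with a sufficiently small radius. We obtain smooth pairs
$(A_n,v_n)\in\mathcal C(\lambda,M)$, involving only the first $n$ coordinates, such that
\begin{equation}\label{appr}
\|A_n-A\|_{HS}+|v_n-v|\to0\quad\hbox{in measure } \gamma .
\end{equation}
Since $L_{A_n,v_n}|x|^2\to-\infty$ as $|x|\to\infty$ in $\R^n$, the corresponding equation on $\R^n$ has a
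probability solution by Khasminskii's theorem (see \cite[Section~2.4]{BKRS}).
By Theorem \ref{t-up} the densities $f_n$ of these solutions are bounded in $L^{1+\sigma}(\gamma)$.
So a subsequence converges weakly to a probability density $f$. For $\varphi\in\FC$ we have
$L_{A_n,v_n}\varphi\to L_{A,v}\varphi$ in every $L^q(\gamma)$ with $q<\infty$.
Therefore $f\cdot\gamma$ is a solution.
\end{proof}

\begin{remark}
The Hilbert--Schmidt norm cannot be replaced by a Schatten norm of order $p>2$, even if the latter is small.
Indeed, for $A={\rm diag}(a_i)$ and $v=0$ the product of the centered Gaussian measures with variances $a_i/b_i$ is
a solution, and it is singular to $\gamma$ if $\sum_i(a_i-1)^2=\infty$. The case $a_1=0$ shows that some
nondegeneracy is also necessary. We do not know whether, for $A\ge\lambda I$, the condition
$\|A-I\|_{HS}+|v|\in L^1(\mu)$ suffices for absolute continuity, as it does for $A=I$ and $b_i=1$ by \cite{BSS}.
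\end{remark}

\subsection{Uniqueness}

Continuity of $A$ will be needed only on the boxes
$$
S_R=\{x\in\R^\infty\colon\ b_ix_i^2\le R\ell_i\ \hbox{ for all } i\},\qquad \ell_i=\log(2+i+b_i),
$$
which are compact in the topology of coordinatewise convergence.

\begin{theorem}\label{t-uniq}
Let $(A,v)\in\mathcal C(\lambda,M)$. Suppose that the restriction of $A-I$ to each $S_R$ is continuous
as a mapping to the space of Hilbert--Schmidt operators. Then equation \eqref{fpk} has exactly one probability solution.
\end{theorem}

Before the proof we introduce cutoff functions and approximate coefficients and establish a local estimate.
Fix an integer $q\ge3$ such that $q'=q/(q-1)\le1+\sigma$. By Theorem \ref{t-main} the densities of all probability
solutions belong to $L^{q'}(\gamma)$.

For $R\ge12q$ set
$$
\zeta_R(x)=\prod_{i=1}^\infty\zeta\Bigl(\frac{b_ix_i^2}{R\ell_i}\Bigr),\qquad
\Xi_R(x)=\sum_{i=1}^\infty b_i\mathbf 1_{\{b_ix_i^2\ge R\ell_i\}} .
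$$
Then $\zeta_R=1$ on $S_R$ and $\zeta_R=0$ outside $S_{2R}$. Since $\gamma(b_ix_i^2\ge R\ell_i)\le2e^{-R\ell_i/2}$,
$$
\|\Xi_R\|_{L^{2q}(\gamma)}\le2\sum_ib_i(2+i+b_i)^{-R/(4q)}.
$$
This sum is finite and tends to zero as $R\to\infty$. In particular, $\gamma(S_R)\to1$, and at almost every point
only finitely many factors in $\zeta_R$ are not locally equal to $1$.
If $z_i$ is the $i$-th factor, then $|z_i'|+|z_i''|+|b_ix_iz_i'|$ is bounded by an absolute constant times
the $i$-th term of $\Xi_R$. As $\Xi_R$ is either zero or at least $1$, this gives
\begin{equation}\label{cut}
\sum_i|\partial_i\zeta_R|\le C\Xi_R,\qquad
\sum_{i,j}|\partial_i\partial_j\zeta_R|+\sum_i|b_ix_i\partial_i\zeta_R|\le C\Xi_R^2 .
\end{equation}
The same bounds hold for the finite partial products. Let $\psi$ be a smooth function of finitely many variables
and let $j\ge1$ be an integer. Replacing $\zeta_R$ by its partial products, we approximate $\zeta_R^j\psi$ by
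functions from $\FC$. By dominated convergence, their gradients, their Hessians, and their images under the
operators used below converge in $L^q(\gamma)$. So the identities and inequalities for $\FC$ used below extend to
such functions. In particular, Lemma \ref{l-cac} holds for every probability solution $f\cdot\gamma$, with
$\chi=\zeta_R$ and cylindrical $w$, and
\begin{equation}\label{cut2}
\mathcal E(\zeta_R)\le C\|\Xi_R\|_{L^{2q}(\gamma)}^2\|f\|_{L^{q'}(\gamma)}\to0\quad\hbox{as } R\to\infty .
\end{equation}

Let $v_n$ be as in \eqref{appr}. We now define $A_n-I$ as a mollification on $\R^n$ of $P_nK(P_nx)P_n$,
with an error at most $1/n$ on $P_nS_n$. Then $A_n\ge\lambda I$ and $\|A_n-I\|_{HS}\le M$.
Moreover, $\|A_n-A\|_{HS}\to0$ uniformly on each $S_R$, because $P_nS_R\subset S_R$, the mapping $K$ is
uniformly continuous on $S_R$, and $K(S_R)$ is compact. In particular, \eqref{appr} still holds.
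Write $L_n=L_{A_n,v_n}$.

We shall use Meyer's inequality in the form proved for general symmetric Ornstein--Uhlenbeck operators in
\cite{Shig92} and \cite{CG}: for every sequence $b_i\ge1$ and every $q\in(1,\infty)$ there is a constant $C$ such that
\begin{equation}\label{meyer}
\bigl\|\,\|D^2\varphi\|_{HS}\bigr\|_{L^q(\gamma)}\le C\bigl(\|L\varphi\|_{L^q(\gamma)}+\|\varphi\|_{L^q(\gamma)}\bigr),
\qquad\varphi\in\FC .
\end{equation}

\begin{lemma}\label{l-loc}
For every $R\ge12q$ there are $C_R$ and $n_R$ with the following property. If $n\ge n_R$ and $w$ is a smooth
function of finitely many variables with $|w|\le1$ and $|L_nw|\le2$, then
$$
\int_{S_R}\bigl(|\nabla w|+\|D^2w\|_{HS}\bigr)^q\,d\gamma\le C_R .
$$
\end{lemma}
\begin{proof}
Let $C_1$ be the constant in \eqref{meyer} for the sequence $(1,b_1,1,b_2,\ldots)$, and let $\delta=\lambda/(4C_1)$.
Fix $z\in S_R$. By continuity there are $k$ and a bounded open neighborhood $O$ of $P_kz$ in $\R^k$ such that
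the constant operator $A_0=I+P_kK(z)P_k$ satisfies $\|A-A_0\|_{HS}\le\delta$ on the set
$$
\Omega=\{x\in S_{2R}\colon P_kx\in O\}.
$$
For large $n$ we then have $\|A_n-A_0\|_{HS}\le2\delta$ on $\Omega$. Put
$$
L_0\varphi=\tr(A_0D^2\varphi)-\sum_{i\le k}x_i\partial_i\varphi-\sum_{i>k}b_ix_i\partial_i\varphi .
$$
The substitution $x=A_0^{1/2}y$ turns $L_0$ into the Ornstein--Uhlenbeck operator for the sequence
$(1,\ldots,1,b_{k+1},b_{k+2},\ldots)$. Let $\gamma_0$ be the corresponding Gaussian measure in the variables $x$,
and let $\|\cdot\|_p$ be the norm in $L^p(\gamma_0)$, with the Hilbert--Schmidt norm used for matrices.
The measures $\gamma_0$ and $\gamma$ differ only in the first $k$ coordinates, so they are comparable on $\Omega$.
The above sequence is a subsequence of $(1,b_1,1,b_2,\ldots)$, and $A_0\ge\lambda I$. Therefore,
\begin{equation}\label{meyer0}
\|D^2\varphi\|_q\le\lambda^{-1}C_1\bigl(\|L_0\varphi\|_q+\|\varphi\|_q\bigr).
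\end{equation}

Take $\chi_0\in C_0^\infty(O)$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $P_kz$, and set
$\chi(x)=\zeta_R(x)\chi_0(P_kx)$. The quantities
$$
N=\|\chi\nabla w\|_{2q},\qquad Y=\|\chi^2L_0w\|_q+\|\chi^2D^2w\|_q
$$
are finite. In the rest of the proof $C$ denotes constants independent of $n$ and $w$.
Let $\varphi=\chi^2w$. The first order part of $L_n-L_0$ is given by a vector field bounded on $\Omega$.
So the product rule and \eqref{cut} give
$$
|L_0\varphi|\le2\delta\|D^2\varphi\|_{HS}
+C\bigl[(1+\Xi_R)^2+(1+\Xi_R)\chi|\nabla w|\bigr]\mathbf 1_\Omega .
$$
Hence $\|L_0\varphi\|_q\le2\delta\|D^2\varphi\|_q+C(1+N)$. By \eqref{meyer0} and the choice of $\delta$, both
$\|D^2\varphi\|_q$ and $\|L_0\varphi\|_q$ are at most $C(1+N)$. Using the product rule once more, we get
\begin{equation}\label{yn}
Y\le C(1+N).
\end{equation}

Next, let $\Gamma_0=\langle A_0\nabla w,\nabla w\rangle$ and take $\psi=w\chi^{2q}\Gamma_0^{q-1}$ in the identity
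$$
\int\langle A_0\nabla\psi,\nabla w\rangle\,d\gamma_0=-\int\psi L_0w\,d\gamma_0 .
$$
Since $|w|\le1$ and $|\nabla\Gamma_0|\le C|\nabla w|\,\|D^2w\|_{HS}$, we obtain
\begin{align*}
N^{2q}&\le C\int(\chi|\nabla w|)^{2q-2}\chi^2\bigl(|L_0w|+\|D^2w\|_{HS}\bigr)\,d\gamma_0
+C\int(\chi|\nabla w|)^{2q-1}|\nabla\chi|\,d\gamma_0\\
&\le CN^{2q-2}Y+CN^{2q-1}.
\end{align*}
Together with \eqref{yn} this gives $N^2\le C(1+N)$. Thus $N+Y\le C$, which is the required bound on a
neighborhood of $z$ in $S_R$. Finitely many such neighborhoods cover $S_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-uniq}]
Fix $h\in\FC$ with $|h|\le1$, and let $\alpha\in(0,1)$. For large $n$, \eqref{res} provides smooth functions
$w_n$ on $\R^n$ with
$$
L_nw_n=\alpha(w_n-h),\qquad |w_n|\le1 .
$$
Lemma \ref{l-loc} applies to them with constants independent of $\alpha$.
Let $\mu=f\cdot\gamma$ be any probability solution. By H\"older's inequality, \eqref{appr} and dominated convergence,
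$$
\int_{S_R}|L_{A,v}w_n-L_nw_n|\,d\mu
\le C_R^{1/q}\bigl\|(\|A-A_n\|_{HS}+|v-v_n|)f\bigr\|_{L^{q'}(\gamma)}\to0
$$
for every $R\ge12q$. Hence \eqref{c1} and \eqref{c2} give, with $\mathcal E_R=\mathcal E(\zeta_R)$,
\begin{align*}
\limsup_{n\to\infty}\int\zeta_R^2\Gamma(w_n)\,d\mu&\le4\alpha+\mathcal E_R,\\
\limsup_{n\to\infty}\alpha\Bigl|\int\zeta_R^2(w_n-h)\,d\mu\Bigr|
&\le\mathcal E_R+\bigl(\mathcal E_R(4\alpha+\mathcal E_R)\bigr)^{1/2}.
\end{align*}
Letting $R\to\infty$ and using \eqref{cut2}, we conclude that
\begin{equation}\label{two}
\lim_{n\to\infty}\int w_n\,d\mu=\int h\,d\mu,\qquad
\limsup_{n\to\infty}\int_{S_R}|\nabla w_n|^2\,d\mu\le\frac{4\alpha}\lambda\quad\hbox{for all } R .
\end{equation}

Now let $\mu_1=f_1\cdot\gamma$ and $\mu_2=f_2\cdot\gamma$ be two probability solutions. Fix a large $R$ and let
$m_n$ be the $\gamma$-average of $w_n$ over $S_R$. The normalized restriction of $\gamma$ to $S_R$ is a product of
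Gaussian measures restricted to intervals, so it satisfies the Poincar\'e inequality with constant $1$
(see \cite{BL}). Splitting $S_R$ according to whether $f_1\ge\sqrt\alpha$, we find
\begin{align*}
\int_{S_R}|w_n-m_n|^2\,d\gamma&\le\int_{S_R}|\nabla w_n|^2\,d\gamma\\
&\le\frac1{\sqrt\alpha}\int_{S_R}|\nabla w_n|^2\,d\mu_1+C_R^{2/q}\gamma(f_1<\sqrt\alpha)^{1-2/q}.
\end{align*}
By \eqref{two}, the upper limit of the right-hand side as $n\to\infty$ is at most
$$
\eta_R(\alpha)=4\lambda^{-1}\sqrt\alpha+C_R^{2/q}\gamma(f_1<\sqrt\alpha)^{1-2/q}.
$$
Since $f_1>0$ a.e.\ by Theorem \ref{t-main}, we have $\eta_R(\alpha)\to0$ as $\alpha\to0$.
Using \eqref{two} again and the bound $|w_n-m_n|\le2$, we obtain
\begin{align*}
\Bigl|\int h\,d(\mu_1-\mu_2)\Bigr|&=\lim_{n\to\infty}\Bigl|\int(w_n-m_n)(f_1-f_2)\,d\gamma\Bigr|\\
&\le2\eta_R(\alpha)^{1/q}\|f_1-f_2\|_{L^{q'}(\gamma)}+2(\mu_1+\mu_2)(\R^\infty\setminus S_R).
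\end{align*}
We let $\alpha\to0$ and then $R\to\infty$. Thus $\mu_1$ and $\mu_2$ agree on $\FC$, and so $\mu_1=\mu_2$.
Existence was proved in Theorem \ref{t-main}.
\end{proof}

The continuity hypothesis of Theorem \ref{t-uniq} covers the usual state spaces.

\begin{example}
(a) Let $b_i=1$ and regard $x_i$ as the coefficients of a path in the Faber--Schauder expansion, so that $\gamma$ is
the Wiener measure. This expansion converges in $C[0,1]$ uniformly on every box $S_R$.
So it suffices that $A-I$ be continuous with respect to the supremum norm on paths.

(b) If $\sum_i\ell_i/b_i<\infty$, the boxes are compact in $H$, and continuity of $A-I$ on $H$ suffices.
In particular, let $b_i=\pi^2i^2$ and $H=L^2(0,1)$, and consider the stochastic heat equation
$$
d\xi_t=\bigl(\partial_s^2\xi_t+v(\xi_t)\bigr)\,dt+\sqrt{2A(\xi_t)}\,dW_t
$$
with Dirichlet boundary conditions and a cylindrical Wiener process $W$. By It\^o's formula, the law at a fixed time of
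any stationary weak solution satisfies \eqref{fpk}. Hence, for Borel $(A,v)\in\mathcal C(\lambda,M)$, this law is
equivalent to the law of the Brownian bridge. If $A-I$ is continuous in the Hilbert--Schmidt norm, there is at most
one such law.
\end{example}

We make no claim of uniqueness for Borel $A$. In that generality the martingale problem can have several solutions
already in $\R^3$, as shown by Nadirashvili \cite{Nad}.

\end{document}
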